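\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\mf{\mathfrak}
\def\ve{\varepsilon}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Stab{\operatorname{Stab}}
\def\End{\operatorname{End}}
\def\diag{\operatorname{diag}}

\title{A short computation of the Kakutani invariant\\ of unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanigowski, Vinhage and Wei on Ratner's Kakutani invariant of unipotent flows on quotients of semisimple Lie groups. The argument is the same for all lattices, cocompact or not. It shows that the number of Kakutani balls of length $R$ needed to cover most of the space has order exactly $R^{GR(U)-3}$, where $GR(U)$ is the slow entropy of the flow. It uses no reduction theory, no estimate on the cusps and no case analysis of the direction in which orbits diverge.
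\end{abstract}

\section{Introduction}

Two ergodic flows are \emph{Kakutani equivalent} if one of them is isomorphic to an integrable time change of the other \cite{Kak}. The simplest equivalence class is that of the irrational linear flows on the two-torus, and its members are called \emph{standard}, or loosely Kronecker. The first non-standard systems of zero entropy were built by combinatorial constructions \cite{Feld,Katok,ORW}. Natural examples came from the work of M.~Ratner. She proved that horocycle flows are standard \cite{Rat78} and that on compact quotients their Cartesian squares are not \cite{Rat79}. She then introduced an invariant $e(\cdot,\log)$ which tells the Cartesian powers apart \cite{Rat81}.

Kanigowski, Vinhage and Wei \cite{KVW} treated all unipotent flows on finite volume quotients of semisimple linear groups. They found the invariant exactly for cocompact lattices, and to within $1$ for the others. Their main step shows that two well matched orbits have lifts to the group which stay close along one long block. Its proof splits according to the direction in which the orbits separate, and uses a packing argument, lattice point counting and the geometry of Siegel sets. Lindenstrauss and Wei \cite{LW1,LW2} proved a sharper long block statement, for two-sided matchings, on the way to their time change rigidity theorem. They estimate the measures of exceptional sets by means of Chevalley representations, Remez-type inequalities and a study of neighbourhoods of a normal core. Their rigidity theorem has since been extended to non-semisimple groups \cite{NW}, and the invariant to $\R^n$-actions \cite{KKVW}.

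The purpose of this paper is to give a short and complete proof of the theorem of \cite{KVW}.

\subsection{Statement of Main Results}

Let $G$ be a connected semisimple linear Lie group with Lie algebra $\mf g$, let $\Gamma\subset G$ be a lattice, and let $\mu$ be the invariant probability measure on $G/\Gamma$. Fix $U\in\mf g\setminus\{0\}$ with $\ad_U$ nilpotent, and put $u_t=\exp(tU)$ and $\phi_t(x)=u_tx$. Following \cite{KVWslow,KVW}, set
\[
GR(U)=\frac12\sum m(m+1),
\]
where the sum runs over the Jordan blocks of $\ad_U$ and $m+1$ is the size of the block. The covering numbers $K_R(\ve,\cP)$ and the invariant are recalled in Section~\ref{sec:kak}.

\begin{theorem}\label{th:main}
Let $D=GR(U)-3$.
\begin{enumerate}[(i)]
\item For every finite partition $\cP$ and every $\ve\in(0,1)$ there is $C$ such that $K_R(\ve,\cP)\le CR^{D}$ for all $R>1$.
\item There are a finite partition $\cP$ and $C'>0$ such that $K_R(\ve,\cP)\ge C'R^{D}$ for all $\ve\le 1/4$ and all large $R$.
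\end{enumerate}
Consequently, for every lattice $\Gamma$,
\[
e((\phi_t),\log)=GR(U)-3.
\]
If $GR(U)=3$ and $(\phi_t)$ is ergodic, then $(\phi_t)$ is standard.
\end{theorem}

This contains Theorem 1.1 of \cite{KVW}, which gives the same value for cocompact $\Gamma$ and the bounds $GR(U)-4\le e((\phi_t),\log)\le GR(U)-3$ in general. Ergodicity is part of the definitions there. We use it only for the last assertion, where it is necessary. Connectedness of $G$ costs nothing: if the flow is ergodic, then $G/\Gamma$ is connected, and we may pass to the identity component of $G$.

Since $D=0$ exactly when $U$ lies in an ideal isomorphic to $\mf{sl}(2,\R)$ (Section~\ref{sec:triple}), Theorems~\ref{th:main} and~\ref{th:ratner} also give the classification obtained in \cite{KVW}.

\begin{corollary}
An ergodic unipotent flow on $G/\Gamma$ is standard if and only if its generator lies in an ideal of $\mf g$ isomorphic to $\mf{sl}(2,\R)$.
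\end{corollary}

\subsection{A Reader's Guide}

Sections~\ref{sec:kak} and~\ref{sec:hom} fix notation and state the outside results that we use. Section~\ref{sec:div} describes how orbits diverge in $G$. In Section~\ref{sec:main} we prove the upper bound and reduce the lower bound to the existence of a long block (Theorem~\ref{th:block}). Section~\ref{sec:block} reduces this to a finiteness property of stabilizers (Proposition~\ref{prop:finite}), which is proved in Section~\ref{sec:finite}.

The overall plan is not new. Forcing a long block by means of polynomial gaps between blocks goes back to Ratner \cite{Rat79,Rat81}. The sets $Q_T$ below are renormalized forms of the Kakutani--Bowen balls of \cite{KVW}, and the matching function of Lemma~\ref{lem:match} and the summation over dyadic scales are also found there. From \cite{LW1,LW2} we take three ideas: one pair of lifts accounts for boundedly many intervals; the long block has length comparable to $R$; and returns can be detected by a vector in a representation together with a Remez inequality. In view of that work, the exact value for non-cocompact lattices is to be expected. What we contribute is the proof, which is short for the following reasons.

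\begin{itemize}
\item We make no estimate of exceptional sets scale by scale. Instead we define one Diophantine constant $\Phi(y)$ and prove only that it is positive almost everywhere, which is a local statement in $G$. One step of the renormalizing flow changes $\Phi$ by a bounded factor. Birkhoff's theorem then shows that $\Phi$ decays subexponentially along that flow, as in the classical tempering argument of smooth ergodic theory. This handles all scales, and the cusps, at once.
\item We define a block as a connected component of a semialgebraic subset of the plane. The number of blocks is then bounded for a general reason, and the direction in which orbits split plays no role.
\item For the upper bound we choose the centres of the balls at random. This works for every partition and needs no disjointness argument or generator theorem.
\end{itemize}

\section{Preliminaries on Kakutani Equivalence}\label{sec:kak}

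The definitions in this section are Ratner's \cite{Rat81}. Let $(\phi_t)$ preserve a probability measure $\mu$, let $\cP$ be a finite Borel partition, and write $\cP(x)$ for the atom of $x$. Lebesgue measure is denoted by $|\cdot|$.

\begin{definition}
An \emph{$(\ve,\cP)$-matching} of length $R$ from $x$ to $y$ is an increasing absolutely continuous map $\theta$ from a set $A\subset[0,R]$ onto a set $A'\subset[0,R]$ such that $|A|,|A'|>(1-\ve)R$ and
\[
\cP(\phi_tx)=\cP(\phi_{\theta(t)}y),\qquad |\theta'(t)-1|<\ve\qquad\text{for all }t\in A.
\]
Let $f_R(x,y,\cP)$ be the infimum of the $\ve$ for which such a matching exists. The \emph{Kakutani ball} with centre $x$ is $B_R(x,\ve,\cP)=\{y:f_R(x,y,\cP)<\ve\}$.
\end{definition}

\begin{definition}
Let $K_R(\ve,\cP)$ be the least number of balls $B_R(x,\ve,\cP)$ whose union has measure greater than $1-\ve$. For a nondecreasing function $F$ tending to $+\infty$, put
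\[
e((\phi_t),F)=\sup_{\cP}\ \limsup_{\ve\to0}\ \liminf_{R\to\infty}\frac{\log K_R(\ve,\cP)}{F(R)}.
\]
\end{definition}

Ratner showed that $e(\cdot,\log)$ is an invariant of Kakutani equivalence of ergodic flows. We need the following criterion only to translate the covering bounds into statements about standardness.

\begin{theorem}[\cite{Rat81}]\label{th:ratner}
For an ergodic flow of zero entropy, standardness is equivalent to the vanishing of $e((\phi_t),F)$ for all $F$ as above.
\end{theorem}

It applies to ergodic unipotent flows, since these have zero entropy \cite[Chapter 2]{Morris}.

\section{Preliminaries on Homogeneous Spaces}\label{sec:hom}

We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. The constant $C$ may depend on the data fixed at that point, but never on the scales $R,T$ or on a lattice element $\gamma$.

\subsection{Groups, Measures and Polynomials}

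Regard $G$ as a subgroup of $GL(N,\R)$, with identity $1$. We use the Hilbert--Schmidt norm $\|\cdot\|$ on matrices, and fix Euclidean norms on all other vector spaces.

A connected semisimple group of matrices is closed and has finite centre \cite[Proposition 7.9]{Knapp}, and its elements have determinant $1$. Hence a finite-dimensional representation $\pi$ of $G$ with injective differential has finite kernel and closed image in the space of matrices. So for such $\pi$,
\begin{equation}\label{eq:proper}
\{g\in G:\|\pi(g)\|\le C\}\ \text{ is compact for every }C.
\end{equation}

We need only a crude bound on the growth of $\Gamma$. For distinct $\gamma,\gamma'\in\Gamma$, discreteness gives
\[
1\ll\|\gamma^{-1}\gamma'-1\|\ll\|\gamma\|^{N-1}\|\gamma'-\gamma\|.
\]
Comparing volumes in $\R^{N^2}$, we get $\#\{\gamma:\|\gamma\|\le T\}\ll T^{N^3}$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\Gamma}\|\gamma\|^{-\beta}<\infty\qquad\text{for }\beta>N^3.
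\end{equation}

Let $\mu_G$ be the Haar measure on $G$ which induces $\mu$. It is invariant under left and right translations and under inversion. For $Q\subset G$ and $z\in G/\Gamma$ we have $\mu(Qz)\le\mu_G(Q)$, with equality if $q\mapsto qz$ is injective on $Q$. The stabilizer $\Stab(g\Gamma)=g\Gamma g^{-1}$ is discrete.

We also use two classical facts about polynomials.

\begin{lemma}[Milnor \cite{Milnor}]\label{lem:milnor}
The zero set in $\R^d$ of a polynomial of degree at most $k$ has at most $k(2k-1)^{d-1}$ connected components.
\end{lemma}

\begin{lemma}[Brudnyi--Ganzburg \cite{BG}]\label{lem:remez}
Let $I\subset\R^d$ be a cube and $p\neq0$ a polynomial of degree at most $k$. For every $\xi>0$,
\[
|\{\tau\in I:|p(\tau)|\le\xi\}|\le 4d\,|I|\,\bigl(\xi/\max_I|p|\bigr)^{1/k}.
\]
\end{lemma}

\subsection{$\mf{sl}(2,\R)$ Triples and Coordinates}\label{sec:triple}

By the Jacobson--Morozov theorem \cite[Theorem 10.3]{Knapp} there are $X,V\in\mf g$ with $[X,U]=2U$, $[X,V]=-2V$ and $[U,V]=X$. Let $\mf h$ be the span of $U,X,V$. Since $G$ is linear, the inclusion of $\mf h$ integrates to a homomorphism $SL(2,\R)\to G$. We use the same letter for a matrix $h\in SL(2,\R)$ and its image in $G$. Thus
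\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_T:=\diag(T^{-1/2},T^{1/2}),\qquad a_Tu_ta_T^{-1}=u_{t/T}.
\]
In every finite-dimensional representation of $G$, the entries of $u_t$ are polynomials in $t$.

Write $\mf g=\mf h\oplus\mf r$ with $[\mf h,\mf r]\subset\mf r$. Splitting $\mf r$ into irreducible $\mf h$-modules gives a basis $\{X_i^j:0\le i\le m_j\}$ of $\mf r$ with
\[
[U,X_i^j]=X_{i-1}^j\quad(X^j_{-1}=0),\qquad [X,X_i^j]=(m_j-2i)X_i^j.
\]
The Jordan block $\mf h$ contributes $3$ to $GR(U)$, so
\[
D=\frac12\sum_jm_j(m_j+1).
\]
In particular $D=0$ if and only if $[\mf h,\mf r]=0$, that is, if and only if $\mf h$ is an ideal.

For $w=\sum w_{ij}X_i^j\in\mf r$ and $h\in SL(2,\R)$ put $\Psi(w,h)=\exp(w)h$. The map $\Psi$ is a diffeomorphism near $(0,1)$. We have
\begin{equation}\label{eq:flow}
u_s\Psi(w,h)u_{-t}=\Psi(\Ad(u_s)w,\,u_shu_{-t}),
\end{equation}
where $\Ad(g)w=gwg^{-1}$ and
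\begin{equation}\label{eq:coords}
(\Ad(u_s)w)_{ij}=\sum_{k=0}^{m_j-i}\frac{s^k}{k!}w_{i+k,j},\qquad
u_shu_{-t}=\begin{pmatrix}h_{11}+sh_{21}&s(h_{22}-th_{21})-(th_{11}-h_{12})\\ h_{21}&h_{22}-th_{21}\end{pmatrix}.
\end{equation}
Similarly $a_T\Psi(w,h)a_T^{-1}=\Psi(w',h')$, where
\begin{equation}\label{eq:renorm}
w'_{ij}=T^{\,i-m_j/2}w_{ij},\qquad h'=\begin{pmatrix}h_{11}&h_{12}/T\\ Th_{21}&h_{22}\end{pmatrix}.
\end{equation}

\begin{definition}
Let $\|\cdot\|_\infty$ denote the largest absolute value of an entry of a $2\times2$ matrix. For $T\ge1$ and $\lambda>0$ let
\[
Q_T(\lambda)=\{\Psi(w,h):\ |w_{ij}|\le\lambda T^{-m_j/2}\text{ for all }i,j,\quad \|h-1\|_\infty\le\lambda\}.
\]
These sets are compact, and $Q_T(\lambda)\subset Q_1(\lambda)$.
\end{definition}

\begin{lemma}\label{lem:box}
Fix $\lambda,b>0$.
\begin{enumerate}[(a)]
\item $\mu_G(Q_T(\lambda))\asymp T^{-D}$ for $T\ge1$.
\item There is $\lambda'$ such that $u_sQ_T(\lambda)u_t\subset Q_T(\lambda')$ whenever $T\ge1$ and $|s|,|t|\le b$.
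\end{enumerate}
\end{lemma}

\begin{proof}
The box in $\mf r$ has $m_j+1$ sides of length $2\lambda T^{-m_j/2}$ for each $j$, so its volume is a constant times $T^{-D}$. The Jacobian of $\Psi$ is bounded on compact sets, and $\Psi$ is a diffeomorphism near $(0,1)$. This gives (a). Part (b) follows from \eqref{eq:flow} and \eqref{eq:coords}, because the bound on $w_{ij}$ does not depend on $i$.
\end{proof}

\section{Orbit divergence estimates}\label{sec:div}

The two lemmas of this section say that $a_T^{-1}Q_Ta_T$ is, up to constants, the set of displacements under which two orbits in $G$ can be kept close for time $T$.

\begin{lemma}\label{lem:match}
Let $\eta>0$ be small, $R>1$ and $g\in a_R^{-1}Q_R(\eta)a_R$. There is a smooth function $\theta_g:[0,R]\to\R$, depending continuously on $g$, such that
\[
\theta_g'(t)=1+O(\eta),\qquad \theta_g(t)=t+O(\eta R),\qquad \|u_{\theta_g(t)}\,g\,u_{-t}-1\|=O(\eta).
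\]
The implied constants do not depend on $\eta$, $R$, $g$ or $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:renorm}, $g=\Psi(w,h)$ with
\[
|w_{ij}|\le\eta R^{-i},\qquad |h_{11}-1|,\ |h_{22}-1|\le\eta,\qquad |h_{12}|\le\eta R,\qquad |h_{21}|\le\eta/R.
\]
Put $\xi(t)=h_{22}-th_{21}=1+O(\eta)$ and $\theta_g(t)=(th_{11}-h_{12})/\xi(t)$. Then $\theta_g'=\xi^{-2}$ and $\theta_g(0)=O(\eta R)$, which gives the first two estimates. For $s=\theta_g(t)$ we have $|s|\le2R$, so \eqref{eq:coords} gives
\[
\Ad(u_s)w=O(\eta),\qquad u_shu_{-t}=\begin{pmatrix}\xi(t)^{-1}&0\\h_{21}&\xi(t)\end{pmatrix}.
\]
The third estimate now follows from \eqref{eq:flow}.
\end{proof}

Fix $r\in(0,1)$ so small that $\Psi$ is a diffeomorphism on a neighbourhood of the closure of
\[
\mathcal O=\{(w,h):|w_{ij}|<r\text{ for all }i,j,\quad\|h-1\|_\infty<r\}.
\]
Then fix $r_0>0$ so that $\cN=\{g\in G:\|g-1\|<r_0\}$ is contained in $\Psi(\mathcal O)$.

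\begin{definition}
A \emph{block} of $g\in G$ is a connected component of the open set
\[
M(g)=\{(s,t)\in\R^2:u_sgu_{-t}\in\cN\}.
\]
The projection of a block to the $s$-axis is an interval. Its length, which may be infinite, is called the \emph{length} of the block.
\end{definition}

\begin{lemma}\label{lem:blocks}
There are constants $N_0$ and $\lambda_0$ such that the following hold for every $g\in G$.
\begin{enumerate}[(a)]
\item The element $g$ has at most $N_0$ blocks.
\item If $(s,t)$ lies in a block of $g$ of length at least $T\ge1$, then $a_T(u_sgu_{-t})a_T^{-1}\in Q_T(\lambda_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $p(s,t)=r_0^2-\|u_sgu_{-t}-1\|^2$ is a polynomial of degree bounded independently of $g$. The set $M(g)=\{p>0\}$ is the projection of $\{(s,t,z):z^2p(s,t)=1\}$. Apply Lemma~\ref{lem:milnor}.

(b) Replacing $g$ by $u_sgu_{-t}$ translates $M(g)$, so we may assume that the given point is $(0,0)$. Then $g=\Psi(w,h)$ with $(w,h)\in\mathcal O$. Consider the continuous map $(s,t)\mapsto(\Ad(u_s)w,u_shu_{-t})$ on the block. By \eqref{eq:flow} it takes values in $\Psi^{-1}(\cN)$. This set misses $\partial\mathcal O$, because $\Psi$ is injective on $\overline{\mathcal O}$. The block is connected, so it is mapped into $\mathcal O$. By \eqref{eq:coords},
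\[
\Bigl|\sum_{i=0}^{m_j}\frac{s^i}{i!}w_{ij}\Bigr|<1\quad\text{for all }j,\qquad |h_{11}+sh_{21}-1|<1,
\]
for all $s$ in an interval of length at least $T$ containing $0$. After the substitution $s=T\tau$, these polynomials are bounded by $1$ on $[0,\frac12]$ or on $[-\frac12,0]$, so their coefficients are bounded. Thus $w_{ij}=O(T^{-i})$ and $h_{21}=O(T^{-1})$, and \eqref{eq:renorm} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The lower bound rests on the following statement, which is proved in Section~\ref{sec:block}.

\begin{theorem}\label{th:block}
Suppose $D>0$. There are a finite partition $\cP$, a constant $c>0$ and sets $Y_R$ with $\mu(Y_R)\ge1/2$ for $R>1$, with the following property. If $x\in G/\Gamma$, $y\in Y_R$ and $f_R(x,y,\cP)<1/4$, then $y=gx$ for some $g\in G$ which has a block of length at least $cR$ meeting $[0,R]^2$.
\end{theorem}

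\textbf{Outline of the proof:} By Lemma~\ref{lem:match}, most points of $a_R^{-1}Q_Ra_Rx$ lie in the Kakutani ball around a typical $x$. By Theorem~\ref{th:block}, the part of any Kakutani ball lying in $Y_R$ is contained in a set of the same kind. These sets have measure of order $R^{-D}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
The formula for $e((\phi_t),\log)$ is immediate from (i) and (ii). If $D=0$, then (i) says that $K_R(\ve,\cP)$ is bounded in $R$, so an ergodic flow is standard by Theorem~\ref{th:ratner}. It remains to prove (i) and (ii).

\medskip
\noindent\textbf{Upper bound.} Fix $\cP$, $\ve$ and a compact set $K\subset G/\Gamma$ with $\mu(K)>1-\ve/4$. Translations are continuous in $L^1(\mu)$, so $\mu\{z:\cP(kz)\ne\cP(z)\}\to0$ as $k\to1$ in $G$. By Lemma~\ref{lem:match} we can therefore fix $\eta>0$ such that for all $R>1$, $g\in a_R^{-1}Q_R(\eta)a_R$ and $t\in[0,R]$,
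\begin{gather}
|\theta_g'(t)-1|<\ve/8,\qquad|\theta_g(t)-t|\le\ve R/16,\label{eq:up1}\\
\mu\{z:\cP(u_{\theta_g(t)}gu_{-t}z)\ne\cP(z)\}\le\ve^2/64.\label{eq:up2}
\end{gather}
We also take $\eta$ so small that $q\mapsto q^{-1}z$ is injective on $Q_1(\eta)$ for every $z\in K$.

Fix $R$ and let $Q=Q_R(\eta)$. Given $(q,y)\in Q\times G/\Gamma$, put $g=a_R^{-1}qa_R$ and $x=g^{-1}y$. Call $(q,y)$ \emph{good} if
\[
|\{t\in[0,R]:\cP(u_tx)\ne\cP(u_{\theta_g(t)}y)\}|<\ve R/8.
\]
For a good pair, remove from $[0,R]$ these times and the times with $\theta_g(t)\notin[0,R]$. By \eqref{eq:up1} the remaining set has measure greater than $(1-\ve/4)R$, and $\theta_g$ restricted to it is an $(\ve/2,\cP)$-matching. Hence $y\in B_R(x,\ve,\cP)$.

Apply \eqref{eq:up2} with $z=u_tg^{-1}y$, integrate over $t$ and use Markov's inequality. For each $q$, the set of $y$ such that $(q,y)$ is not good has measure at most $\ve/8$. By Fubini's theorem and Markov's inequality again, for all $y$ outside a set of measure at most $\ve/4$, the pair $(q,y)$ is good for at least half of the $q\in Q$. Let $Y$ be the set of such $y$ which also satisfy $a_Ry\in K$. Then $\mu(Y)>1-\ve/2$.

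For $y\in Y$ the map $q\mapsto x=a_R^{-1}q^{-1}a_Ry$ is injective on $Q$. So $y$ belongs to $B_R(x,\ve,\cP)$ for a set of centres $x$ of measure at least $p:=\mu_G(Q)/2$. Choose $n=\lceil p^{-1}\log(2/\ve)\rceil$ centres independently with law $\mu$. The expected measure of the set that their balls leave uncovered is less than $\ve/2+(1-p)^n\le\ve$. Hence $K_R(\ve,\cP)\le n$, and $n\ll R^D$ by Lemma~\ref{lem:box}(a).

\medskip
\noindent\textbf{Lower bound.} If $D=0$ there is nothing to prove. Otherwise take $\cP$, $c$ and $Y_R$ from Theorem~\ref{th:block}. Let $\ve\le1/4$, and let $R$ be so large that $T:=cR\ge1$.

Suppose $y\in B_R(x,\ve,\cP)\cap Y_R$. By Theorem~\ref{th:block} and Lemma~\ref{lem:blocks}(b), there are $s,t\in[0,R]$ and $q\in Q_T(\lambda_0)$ with
\[
a_Ty=u_{-s/T}\,q\,u_{t/T}\,a_Tx.
\]
Since $s/T,t/T\le1/c$, Lemma~\ref{lem:box}(b) gives $a_Ty\in Q_T(\lambda')a_Tx$ for a constant $\lambda'$. Therefore, uniformly in $x$,
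\[
\mu(B_R(x,\ve,\cP)\cap Y_R)\le\mu_G(Q_T(\lambda'))\ll R^{-D}.
\]
A union of balls of measure greater than $1-\ve$ meets $Y_R$ in measure at least $1/4$. Hence $K_R(\ve,\cP)\gg R^D$.
\end{proof}

\section{Proof of Theorem \ref{th:block}}\label{sec:block}

\textbf{Outline of the proof:} Every matched time lies in a block of some $g$ with $y=gx$. Two blocks of length about $T$ which occur within time $T^{1+\delta}$ of each other produce an element of a stabilizer. Proposition~\ref{prop:finite} says that there are few such elements. So blocks of length about $T$ fill a proportion $O(T^{-\delta}+T/R)$ of the time, and this can be summed over dyadic $T$.

\medskip
From now on $T$ ranges over $\{1,2,4,\dots\}$. For $\delta>0$ define compact sets
\[
S_T=a_T^{-1}\bigl\{u_\alpha\,q_2\,u_\beta\,q_1^{-1}:\ q_1,q_2\in Q_T(\lambda_0),\ |\alpha|,|\beta|\le T^\delta\bigr\}\,a_T,
\]
and let $S=\bigcup_TS_T$.

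\begin{proposition}\label{prop:finite}
If $D>0$, there is $\delta>0$ such that $\Stab(y)\cap S$ is finite for almost every $y\in G/\Gamma$.
\end{proposition}

The proposition is proved in Section~\ref{sec:finite}.

\begin{proof}[Proof of Theorem \ref{th:block}]
Take $\delta$ from Proposition~\ref{prop:finite}. Choose $L\ge1$ and a compact set $E$ with $\mu(E)\ge7/8$ such that
\begin{equation}\label{eq:E}
\#(\Stab(z)\cap S)\le L\qquad\text{for all }z\in E.
\end{equation}
Choose a power of two $T_0$ and a number $c>0$ with
\begin{equation}\label{eq:constants}
4LN_0\sum_{T\ge T_0}T^{-\delta}<\frac14,\qquad 4LN_0c<\frac14.
\end{equation}
The set $\cN_0=\{k\in G:u_\tau ku_{-\tau}\in\cN\text{ for all }|\tau|\le T_0\}$ is a neighbourhood of $1$. Cut $E$ into finitely many Borel pieces so small that any two points $z,z'$ of one piece satisfy $z'\in\cN_0z$. Let $\cP$ consist of these pieces and the complement of $E$. Finally, put
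\[
Y_R=\{y:|\{s\in[0,R]:u_sy\notin E\}|\le R/4\}.
\]
Markov's inequality gives $\mu(Y_R)\ge1/2$.

Let $y\in Y_R$, and let $\theta:A\to A'$ be a $(1/4,\cP)$-matching of length $R$ from $x$ to $y$. The set $Z=\{s\in A':u_sy\in E\}$ has measure at least $R/2$. For each $s\in Z$ choose $t(s)\in A$ with $\theta(t(s))=s$. The function $t(\cdot)$ is increasing. The points $u_sy$ and $u_{t(s)}x$ lie in the same piece of $E$, so $u_sy=k_su_{t(s)}x$ for some $k_s\in\cN_0$. Put
\[
g_s=u_{-s}\,k_s\,u_{t(s)},\qquad\text{so that}\quad y=g_sx.
\]
Since $k_s\in\cN_0$, the set $M(g_s)$ contains $(s+\tau,t(s)+\tau)$ for all $|\tau|\le T_0$. So $(s,t(s))$ lies in a block of $g_s$ whose length $\ell(s)$ is at least $T_0$.

We must show that $\ell(s)\ge cR$ for some $s\in Z$. Suppose not. Then $Z$ is the union of the sets
\[
Z_{T,i}=\{s\in Z:\ T\le\ell(s)<2T,\quad iT^{1+\delta}\le s+t(s)<(i+1)T^{1+\delta}\},
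\]
where $T_0\le T<cR$ and $i$ is an integer with $0\le i\le 2RT^{-1-\delta}$.

\medskip
\noindent\textbf{Claim.} On each $Z_{T,i}$ the map $s\mapsto g_s$ takes at most $L$ values.

\medskip
Fix $s_1\in Z_{T,i}$ and let $s\in Z_{T,i}$ vary. As $t(\cdot)$ is increasing, the numbers $s-s_1$ and $t(s)-t(s_1)$ have the same sign. Hence both are at most $T^{1+\delta}$ in absolute value. The element $g_sg_{s_1}^{-1}$ fixes $y$, so
\[
\sigma=u_{s_1}\,g_sg_{s_1}^{-1}\,u_{-s_1}=u_{s_1-s}\;k_s\;u_{t(s)-t(s_1)}\;k_{s_1}^{-1}
\]
fixes the point $u_{s_1}y\in E$. By Lemma~\ref{lem:blocks}(b), both $k_s$ and $k_{s_1}$ lie in $a_T^{-1}Q_T(\lambda_0)a_T$. Thus $\sigma\in S_T$. By \eqref{eq:E} there are at most $L$ possibilities for $\sigma$, and $\sigma$ determines $g_s$. This proves the claim.

By the claim and Lemma~\ref{lem:blocks}(a), each $Z_{T,i}$ is covered by the projections of at most $LN_0$ blocks, each of length less than $2T$. Summing over $i$ and $T$ and using \eqref{eq:constants}, we obtain
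\[
\frac R2\le|Z|\le\sum_{T_0\le T<cR}2LN_0T\,\bigl(2RT^{-1-\delta}+1\bigr)\le4LN_0R\sum_{T\ge T_0}T^{-\delta}+4LN_0cR<\frac R2.
\]
This contradiction proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:finite}}\label{sec:finite}

\textbf{Outline of the proof:} After conjugation by $a_T$, an element of $S_T$ has norm $T^{O(\delta)}$ and moves the subalgebra $\mf h$ by only $T^{-1/2+O(\delta)}$. Apart from elements acting trivially in the relevant representation, a typical stabilizer contains nothing that comes so close to preserving $\mf h$ (Lemma~\ref{lem:dioph}). This remains true along the orbit of $a_T$ (Lemma~\ref{lem:temper}).

\subsection{A Representation}

Let $v=U\wedge X\wedge V\in\bigwedge^3\mf g$, let $W$ be the span of the $G$-orbit of $v$, and let $\rho$ be the representation of $G$ on $W$. The vector $v$ is fixed by $SL(2,\R)$. Put
\[
\Delta(\sigma)=\|\rho(\sigma)v-v\|,\qquad\sigma\in G.
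\]
The span $\mf g_1$ of $\Ad(G)U$ is an ideal containing $\mf h$. Let $\mf g_2$ be the complementary ideal, possibly zero, and let $\pi_2(g)=\Ad(g)|_{\mf g_2}$. The representation $\pi_2$ is trivial on $SL(2,\R)$.

The next lemma is the only place where the assumption $D>0$ is used.

\begin{lemma}\label{lem:kernel}
We have $\ker d\rho=\mf g_2$. Consequently, a subset of $G$ on which $\rho$ and $\pi_2$ are both bounded is relatively compact.
\end{lemma}

\begin{proof}
Since $W\subset\bigwedge^3\mf g_1$, the ideal $\mf g_2$ acts trivially on $W$. Consider the ideal $\mf k=\mf g_1\cap\ker d\rho$. It annihilates $v$, so it normalizes $\mf h$, and $[\mf k,\mf h]\subset\mf k\cap\mf h$. As $\mf h$ is simple, $\mf k\cap\mf h$ is either $\mf h$ or $0$.

In the first case $U\in\mf k$, so $\mf k=\mf g_1$. Then $\mf h$ is an ideal of $\mf g$, contrary to $D>0$. In the second case $\mf k$ commutes with $U$, and hence with all conjugates of $U$. It is then central in $\mf g_1$, so $\mf k=0$.

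Since $\ker d\pi_2=\mf g_1$, the last assertion follows from \eqref{eq:proper} applied to $\rho\oplus\pi_2$.
\end{proof}

Let $C_0$ be the maximum of $\|\pi_2(q_2q_1^{-1})\|$ over $q_1,q_2\in Q_1(\lambda_0)$, and put
\[
\Sigma=\{\sigma\in G:\|\pi_2(\sigma)\|\le C_0\}.
\]
The set $\Sigma$ is invariant under conjugation by $a_T$, and it contains $S$ for every $\delta$. By Lemma~\ref{lem:kernel}, $\Sigma\cap\ker\rho$ is compact.

\subsection{The Diophantine Constant}

Let $d=\dim G$ and $k=2d\dim W$, and fix $\kappa>kN^3/2$. For $y\in G/\Gamma$ define
\[
\Lambda(y)=(\Stab(y)\cap\Sigma)\setminus\ker\rho,\qquad
\Phi(y)=\min\Bigl(1,\ \inf_{\sigma\in\Lambda(y)}\|\sigma\|^\kappa\Delta(\sigma)\Bigr).
\]
The function $\Phi$ is Borel, since its lift to $G$ is an infimum over the countable set $\Gamma$.

\begin{lemma}\label{lem:dioph}
For almost every $y$ we have $\Phi(y)>0$.
\end{lemma}

\begin{proof}
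Choose a basis $Y_1,\dots,Y_d$ of $\mf g$ made of conjugates of $U$ and elements of $\mf g_2$. Each $d\rho(Y_i)$ is nilpotent. Given $g_0\in G$, the map
\[
g(\tau)=\exp(\tau_1Y_1)\cdots\exp(\tau_dY_d)\,g_0
\]
is a chart on a small closed cube $I$ centred at $0\in\R^d$. It is enough to show that $\Phi(g(\tau)\Gamma)>0$ for almost every $\tau\in I$.

Let $\Gamma_I$ be the set of $\gamma\in\Gamma\setminus\ker\rho$ such that $g(\tau)\gamma g(\tau)^{-1}\in\Sigma$ for some $\tau\in I$. The representation $\pi_2$ is bounded on $\Gamma_I$. By Lemma~\ref{lem:kernel} and discreteness, only finitely many $\gamma\in\Gamma_I$ satisfy $\|\rho(\gamma)-1\|\le1$. Hence
\begin{equation}\label{eq:away}
\|\rho(\gamma)-1\|\gg1\qquad\text{for }\gamma\in\Gamma_I.
\end{equation}

For $\gamma\in\Gamma_I$ consider
\[
p_\gamma(\tau)=\|(\rho(\gamma)-1)\,\rho(g(\tau))^{-1}v\|^2,
\]
which is a polynomial of degree at most $k$. The vectors $\rho(g(\tau))^{-1}v$, $\tau\in I$, span $W$. Indeed, a linear functional vanishing on them gives an analytic function on the connected group $G$ which vanishes on an open set, hence everywhere. It follows that $A\mapsto\max_{\tau\in I}\|A\rho(g(\tau))^{-1}v\|$ is a norm on $\End(W)$. By \eqref{eq:away}, $\max_Ip_\gamma\gg1$.

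Now Lemma~\ref{lem:remez} and \eqref{eq:sum} give, uniformly in $\xi>0$,
\[
\bigl|\{\tau\in I:\ p_\gamma(\tau)\le\xi\|\gamma\|^{-2\kappa}\text{ for some }\gamma\in\Gamma_I\}\bigr|\ll\xi^{1/k}\sum_{\gamma\in\Gamma}\|\gamma\|^{-2\kappa/k}\ll\xi^{1/k}.
\]
Letting $\xi\to0$, we see that $\inf_{\gamma\in\Gamma_I}\|\gamma\|^{2\kappa}p_\gamma(\tau)>0$ for almost every $\tau$. Every $\sigma\in\Lambda(g(\tau)\Gamma)$ has the form $g(\tau)\gamma g(\tau)^{-1}$ with $\gamma\in\Gamma_I$, and then $\|\sigma\|\asymp\|\gamma\|$ and $\Delta(\sigma)^2\asymp p_\gamma(\tau)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:temper}
For almost every $y$ we have $\log\Phi(a_Ty)=o(\log T)$ as $T\to\infty$ through powers of two.
\end{lemma}

\begin{proof}
Put $a=a_2$, so that $a_{2^n}=a^n$. We have $\Lambda(ay)=a\Lambda(y)a^{-1}$ and $\|a\sigma a^{-1}\|\asymp\|\sigma\|$. Since $a$ fixes $v$, we also have
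\[
\Delta(a\sigma a^{-1})=\|\rho(a)(\rho(\sigma)v-v)\|\asymp\Delta(\sigma).
\]
Hence $\Phi(ay)\asymp\Phi(y)$, uniformly in $y$. So $f=-\log\Phi$ is finite almost everywhere and $f\circ a-f$ is bounded. By Birkhoff's theorem applied to $f\circ a-f$, the sequence $f(a^ny)/n$ converges for almost every $y$. By Poincar\'e recurrence, $f(a^ny)$ has a bounded subsequence for almost every $y$. The limit is therefore $0$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We first show that
\begin{equation}\label{eq:small}
\Delta(q)\ll T^{-1/2}\qquad\text{for }q\in Q_T(\lambda_0).
\end{equation}
Write $q=\exp(w)h$, and let $w_0$ be the component of $w$ along the $X_0^j$ with $m_j=0$. Then $\|w-w_0\|\ll T^{-1/2}$. The element $w_0$ commutes with $\mf h$, so both $h$ and $\exp(w_0)$ fix $v$. Hence $\Delta(q)=\|\rho(\exp w)v-\rho(\exp w_0)v\|\ll T^{-1/2}$, since $w$ and $w_0$ stay in a bounded set.

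Fix $b\ge1$ such that $\|u_t\|+\|\rho(u_t)\|\ll(1+|t|)^b$ for all $t$, and put
\[
\delta=\frac1{8b(\kappa+1)}.
\]
Let $y$ satisfy the conclusion of Lemma~\ref{lem:temper}. Suppose that $\sigma\in\Stab(y)\cap S_T$ and $\sigma\notin\ker\rho$. Then
\[
\sigma':=a_T\sigma a_T^{-1}=u_\alpha q_2u_\beta q_1^{-1}\in\Lambda(a_Ty),
\]
with $q_1,q_2\in Q_T(\lambda_0)$ and $|\alpha|,|\beta|\le T^\delta$. Since $q_1,q_2$ lie in the compact set $Q_1(\lambda_0)$, we have $\|\sigma'\|+\|\rho(\sigma')\|\ll T^{2b\delta}$. Since $u_\alpha$ and $u_\beta$ fix $v$,
\[
\rho(\sigma')v-v=\rho(\sigma')\bigl(v-\rho(q_1)v\bigr)+\rho(u_\alpha)\bigl(\rho(q_2)v-v\bigr).
\]
By \eqref{eq:small}, $\Delta(\sigma')\ll T^{2b\delta-1/2}$. Therefore
\[
\Phi(a_Ty)\le\|\sigma'\|^\kappa\Delta(\sigma')\ll T^{2b(\kappa+1)\delta-1/2}=T^{-1/4}.
\]
By the choice of $y$, this forces $T\le T(y)$ for some finite $T(y)$. We conclude that
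\[
\Stab(y)\cap S\ \subset\ (\Sigma\cap\ker\rho)\ \cup\bigcup_{T\le T(y)}S_T.
\]
The right-hand side is compact and $\Stab(y)$ is a discrete subgroup, so the left-hand side is finite.
\end{proof}

This completes the proofs of Theorem~\ref{th:block} and Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{BG} Yu.~A. Brudnyi, M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.

\bibitem{Feld} J. Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. 24 (1976), 16--38.

\bibitem{Kak} S. Kakutani, \emph{Induced measure preserving transformations}, Proc. Imp. Acad. Tokyo 19 (1943), 635--641.

\bibitem{KKVW} A. Kanigowski, P. Kunde, K. Vinhage, D. Wei, \emph{Kakutani equivalence of higher rank unipotent abelian actions I}, arXiv:2611.25318.

\bibitem{KVWslow} A. Kanigowski, K. Vinhage, D. Wei, \emph{Slow entropy of some parabolic flows}, Comm. Math. Phys. 370 (2019), 449--474.

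\bibitem{KVW} A. Kanigowski, K. Vinhage, D. Wei, \emph{Kakutani equivalence of unipotent flows}, Duke Math. J. 170 (2021), 1517--1583. Statements are quoted from the May 2018 version, arXiv:1805.01501.

\bibitem{Katok} A.~B. Katok, \emph{Monotone equivalence in ergodic theory}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 104--157.

\bibitem{Knapp} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LW1} E. Lindenstrauss, D. Wei, \emph{Time change for unipotent flows and rigidity}, Math. Res. Rep. 4 (2023), 11--22.

\bibitem{LW2} E. Lindenstrauss, D. Wei, \emph{Time change rigidity for unipotent flows}, arXiv:2502.08081.

\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{Morris} D.~W. Morris, \emph{Ratner's Theorems on Unipotent Flows}, University of Chicago Press, 2005.

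\bibitem{NW} H.-H. Nguyen, D. Wei, \emph{Rigidity of time changes of $\mf{sl}_2$-induced unipotent flows on finite volume quotients}, arXiv:2611.15182.

\bibitem{ORW} D. Ornstein, D. Rudolph, B. Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. 37 (1982), no. 262.

\bibitem{Rat78} M. Ratner, \emph{Horocycle flows are loosely Bernoulli}, Israel J. Math. 31 (1978), 122--132.

\bibitem{Rat79} M. Ratner, \emph{The Cartesian square of the horocycle flow is not loosely Bernoulli}, Israel J. Math. 34 (1979), 72--96.

\bibitem{Rat81} M. Ratner, \emph{Some invariants of Kakutani equivalence}, Israel J. Math. 38 (1981), 231--240.

\end{thebibliography}

\end{document}
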